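\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Ui}{\mathrm{U}^\imath}
\newcommand{\Uip}{\mathrm{U}^{\imath,+}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}(q)}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\KG}{K\backslash G}

\begin{document}

\title{A maximum principle and coordinate rings of symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bao and Song constructed an integral model, a canonical basis and a good
filtration for the coordinate ring of a symmetric space in characteristic
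different from $2$. We give a short proof of these results, and of the
theorem on coinvariants of based modules that underlies them. The main step
is a maximum principle at $q=\infty$ for linear forms invariant under an
$\imath$quantum group, proved by a computation with
$\mathfrak{sl}_2$-strings. The proof uses neither the stability theorem for
$\imath$canonical bases, nor the list of real rank one pairs, nor the dual
$\imath$canonical basis construction of symmetric subgroup schemes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Fix an algebraically closed field $k$ of characteristic different from $2$,
a connected reductive group $G_k$, and an involution of $G_k$ with fixed
point subgroup $K_k$. Lusztig \cite{Lu09} obtained the coordinate ring
${}_\Z\bO$ of the Chevalley group scheme by specializing a Hopf algebra
${}_\A\bO$ over $\A=\Z[q,q^{-1}]$. Bao and Song \cite{BS24} extended this
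picture to $K_k\backslash G_k$. Our purpose is to give a simpler proof of
their three main theorems. The first is the following.

\begin{thmintro}[Theorems~\ref{thm:basis} and \ref{thm:spec}]\label{thm:1}
There is a subring ${}_\Z\bO(\KG)\subset{}_\Z\bO$, independent of $k$ and
stable under right translations, with
$k\otimes{}_\Z\bO(\KG)=k[K_k\backslash G_k]$. It is the specialization at
$q=1$ of a subalgebra ${}_\A\bO(\KG)\subset{}_\A\bO$. Both rings have a
canonical basis, consisting of dual $\imath$canonical basis elements.
\end{thmintro}

The rings and the basis are the same as those of \cite{BS24}.

\subsection{}
The second theorem concerns the Peter--Weyl filtration of $k[G_k]$,
restricted to $k[K_k\backslash G_k]$. Write $X_\imath^+$ for the set of
spherical dominant weights and ${}_kV(\lambda)$ for the Weyl module.

\begin{thmintro}[Theorem~\ref{thm:fil}]\label{thm:2}
The quotient
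$k[K_k\backslash G_k]_{\le\lambda}/k[K_k\backslash G_k]_{<\lambda}$ is
isomorphic to ${}_kV(-w_0\lambda)^*$ for $\lambda\in X_\imath^+$, and is zero
for all other dominant $\lambda$. The $G_k$-module $k[K_k\backslash G_k]$ has
a good filtration.
\end{thmintro}

\subsection{}
Both results come from a statement about the quantum symmetric pair
$(\U,\Ui)$. Let $\Uip$ denote the augmentation ideal of $\Ui$.

\begin{thmintro}[Theorem~\ref{thm:coinv}]\label{thm:3}
For every finite-dimensional based $\U$-module $M$, the subspace $\Uip M$ is
spanned by a subset of the $\imath$canonical basis. Thus $\Uip M$ and
$M/\Uip M$ are based $\Ui$-modules.
\end{thmintro}

In \cite{BS24} this is deduced from the case of simple modules, which is
Watanabe's stability theorem \cite[Theorem~4.3.1]{Wa23b}. That theorem is
proved by reduction to real rank one, where spherical vectors are computed
type by type \cite{Wa23a}. To pass to $K_k\backslash G_k$, Bao and Song then
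use their construction of symmetric subgroup schemes \cite{BS22,So25}, which
again depends on stability, and a theory of based right modules. Later work
builds on this route \cite{BS25,SZ26}, and Meereboer's extension of
Watanabe's theorem to characters \cite{Me25} also reduces to rank one.

\subsection{}
We prove Theorem~\ref{thm:3} directly for all $M$, so that Watanabe's result
for simple modules is a consequence. The new point is
Proposition~\ref{prop:max}: the values of an invariant linear form on the
canonical basis attain their largest degree in $q$ only at highest elements
of the crystal. Theorems~\ref{thm:1} and \ref{thm:2} then follow by counting
dimensions.

From the theory of quantum symmetric pairs we use only the spanning set of
Letzter and Kolb, and the construction of $\imath$canonical bases and
$\imath$divided powers by Bao and Wang. These are stated in
\S\ref{sec:qsp}.

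Several ideas are borrowed. The model for Theorem~\ref{thm:3} is Lusztig's
treatment of $\U$-coinvariants \cite[\S27.2]{Lu94}. Studying spherical
vectors at $q=\infty$, and combining this with integrality and bar
invariance, is Watanabe's strategy. Lemma~\ref{lem:exist} is known
\cite{Le02,Wa23b}, and our proof is a variant of the one in
\cite[\S3.3]{Wa23b}. Bounding multiplicities by means of the open Borel orbit
is classical; see \cite{Vu74}. Related results on good filtrations for
centralizers of involutions are due to Brundan and van der Kallen
\cite{vdK01}. We do not discuss the biinvariant functions considered at the
end of \cite{BS24}.

\section{Preliminaries}

\subsection{Quantum groups}

\subsubsection{Notation}
We follow the conventions of \cite{Lu94}. Fix a root datum of finite type,
with lattices $Y,X$, simple roots $\alpha_i$ and simple coroots
$\alpha_i^\vee$ $(i\in I)$, dominant weights $X^+$, and dominance order
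$\le$. The quantum group $\U$ over $\Qq$ has generators $E_i,F_i,K_h$
$(h\in Y)$ and counit $\varepsilon$. The element $\tilde K_i$ acts on weight
$\mu$ by $q_i^{\langle\alpha_i^\vee,\mu\rangle}$. The simple module of
highest weight $\lambda$ is $V(\lambda)$. Commutative rings are regarded as
$\A$-algebras through $q\mapsto1$, and a left subscript indicates base change
of an $\A$-form.

For $c\in\Qq$ put $|c|=2^{\deg c}$, with $|0|=0$. This is an ultrametric
absolute value with valuation ring $\mathbf A=\{c:|c|\le1\}$. Setting
$t_i=|q_i|$, we have
\[
|[n]_i|=t_i^{\,n-1}\qquad(n\ge1).
\]

\subsubsection{Based modules}\label{sec:based}
Let $(M,\B)$ be a finite-dimensional based $\U$-module
\cite[27.1.2]{Lu94}. Let ${}_\A M$ and $L$ be the spans of $\B$ over $\A$
and $\mathbf A$. Let $\B^{hi}$ consist of the $b\in\B$ that are killed modulo
$q^{-1}L$ by all the Kashiwara operators $\tilde E_i$. We use two standard
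facts, from \cite[\S\S27.1--27.2]{Lu94} and \cite[Theorem~3]{Ka91}.

\smallskip
{\it (a) The module $M$ has a filtration by submodules spanned by subsets of
$\B$, whose subquotients are the based modules $V(\wt b)$, one for each
$b\in\B^{hi}$, with $b$ mapping to the highest weight vector. In particular,
${}_\A M$ is spanned by $\B^{hi}$ and the $F_i^{(n)}{}_\A M$ with $n\ge1$.}

\smallskip
{\it (b) For $J\subset I$, the module $M$ is a direct sum of simple modules
over the Levi subalgebra of type $J$, in such a way that $L$ is the sum of
their crystal lattices and $\B$ reduces modulo $q^{-1}L$ to the union of
their crystal bases.}
\smallskip

For $J=\{i\}$, this gives an $\mathbf A$-basis of $L$ that is congruent to
$\B$ and is a union of \emph{$i$-strings} $u_0,\dots,u_r$. Here the $u_n$ are
weight vectors, $\langle\alpha_i^\vee,\wt u_n\rangle=r-2n$, and
\begin{equation}\label{eq:string}
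F_iu_n=[n+1]_i\,u_{n+1},\qquad E_iu_n=[r-n+1]_i\,u_{n-1},
\qquad u_{-1}=u_{r+1}=0 .
\end{equation}
Each $b\in\B\setminus\B^{hi}$ is congruent, for some $i$, to a member $u_n$
of an $i$-string with $n\ge1$.

For a linear form $f$ on $M$, put $\|f\|=\max_{b\in\B}|f(b)|$. Any
$\mathbf A$-basis of $L$ gives the same maximum. We write $fx$ for the
composite of $f$ with an operator $x$. We write $f_\mu$ for the form that
agrees with $f$ on $M_\mu$ and vanishes on the other weight spaces.

\subsubsection{Coordinate rings}\label{sec:coord}
We recall the following from \cite[Chapter~29]{Lu94} and \cite{Ka94,Lu09}.
The canonical basis of the modified algebra $\dot\U$ is a disjoint union of
cells $\dot\B[\lambda]$, $\lambda\in X^+$. The letter $\pi$ will always denote
a finite subset of $X^+$ that is closed downwards for $\le$. The cells with
$\lambda\notin\pi$ span a two-sided ideal. The quotient $M_\pi$ is a based
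module for left multiplication, isomorphic to
$\bigoplus_{\lambda\in\pi}V(\lambda)^{\oplus\dim V(\lambda)}$.

Put $\bO_\pi=M_\pi^*$ and $\bO=\bigcup_\pi\bO_\pi$. The dual canonical basis
spans a Hopf $\A$-algebra ${}_\A\bO$, and
$G_\Z=\operatorname{Spec}{}_\Z\bO$ is the Chevalley group scheme. For every
based module $M$, the lattice ${}_\Z M$ is a $G_\Z$-module. The action on
${}_kM_\pi$ is dual to left translation on ${}_k\bO_\pi\subset k[G_k]$. If
$\lambda$ is maximal in $\pi$ and $\pi'=\pi\setminus\{\lambda\}$, then
\begin{equation}\label{eq:PW}
{}_k\bO_\pi/{}_k\bO_{\pi'}\cong{}_kV(\lambda)^*\otimes{}_kV(-w_0\lambda)^*
\end{equation}
as modules for left and right translation. The subscripts $\le\lambda$ and
$<\lambda$ refer to the sets of dominant weights that they define.

\subsection{Quantum symmetric pairs}\label{sec:qsp}

\subsubsection{$\imath$Quantum groups}\label{sec:iqg}
Fix an $\imath$root datum, with Satake diagram
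$(I=I_\bullet\sqcup I_\circ,\tau)$. Let $\Phi_\bullet$ be the root system of
$I_\bullet$, let $w_\bullet$ be the longest element of its Weyl group, and let
$2\rho_\bullet$, $2\rho_\bullet^\vee$ be the sums of its positive roots and
coroots. The involution $\theta=-w_\bullet\tau$ of $X$ and $Y$ fixes
$\alpha_j$ and $\alpha_j^\vee$ for $j\in I_\bullet$. Put
\[
X_\imath=X/(1-\theta)X,\qquad Y^\imath=Y^\theta,\qquad
X_\imath^+=\{\lambda\in X^+:\overline\lambda=0\},
\]
where $\overline\lambda$ is the class of $\lambda$ in $X_\imath$. Let
$T=T''_{w_\bullet,1}$ be Lusztig's braid operator. It acts on $\U$ and on
finite-dimensional modules, and $T(x)$ acts as $TxT^{-1}$.

The algebra $\Ui$ is generated by the $K_h$ $(h\in Y^\imath)$, the $E_j$ and
$B_j=F_j$ $(j\in I_\bullet)$, and
\[
B_i=F_i+\varsigma_i\,T(E_{\tau i})\tilde K_i^{-1}\qquad(i\in I_\circ).
\]
These generators are homogeneous for the grading by $X_\imath$. As in
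\cite{BW18}, the parameters $\varsigma_i\in\pm q^\Z$ satisfy
$\varsigma_i=\varsigma_{\tau i}$ if
$\langle\alpha_i^\vee,\theta\alpha_i\rangle=0$, and
\begin{equation}\label{eq:par}
\varsigma_i\varsigma_{\tau i}
=(-1)^{\langle2\rho_\bullet^\vee,\alpha_i\rangle}
q_i^{-\langle\alpha_i^\vee,\,2\rho_\bullet+w_\bullet\alpha_{\tau i}\rangle}.
\end{equation}
Our only further assumption is
\begin{equation}\label{eq:hyp}
|q_i\varsigma_i|>1\qquad\text{for all }i\in I_\circ\text{ with }\tau i\ne i .
\end{equation}
The parameters in \cite{BS24} are chosen so that Watanabe's theorem holds.
Remark~\ref{rem:sharp} shows that any such choice satisfies \eqref{eq:hyp}.

Call $i\in I_\circ$ \emph{split} if $\theta\alpha_i=-\alpha_i$. This means
that $\tau i=i$ and that $i$ has no neighbour in $I_\bullet$. In that case
$B_i=F_i\pm q_i^{-1}E_i\tilde K_i^{-1}$.

\smallskip
{\it (a) If $i\in I_\circ$ is not split, then
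$|\varsigma_i\varsigma_{\tau i}|\ge1$ and $|q_i\varsigma_i|>1$.}
\smallskip

Indeed, if $\tau i\neq i$, then $\alpha_i^\vee$ pairs nonpositively with both
$2\rho_\bullet$ and $w_\bullet\alpha_{\tau i}$. If $\tau i=i$, then
$\langle\alpha_i^\vee,2\rho_\bullet\rangle\le-1$, and
$\langle\alpha_i^\vee,w_\bullet\alpha_i\rangle\le1$ because
$w_\bullet\alpha_i$ is a different root of the same length. Now use
\eqref{eq:par} and \eqref{eq:hyp}. In particular, \eqref{eq:hyp} can always
be arranged, by taking one parameter in each two-element orbit of $\tau$ to
be $1$.

For a word $w$ in $I$, let $F_w$ and $B_w$ be the corresponding monomials.
Choose a set $\mathcal J$ of words such that the $F_w$, $w\in\mathcal J$, form
a basis of $\U^-$. Let $C$ be the subalgebra generated by the $E_j$
$(j\in I_\bullet)$ and $K_h$ $(h\in Y^\imath)$. By
\cite[Propositions~5.2 and 6.2]{Ko14},

\smallskip
{\it (b) we have $\Delta(\Ui)\subset\Ui\otimes\U$ and
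$\Ui=\sum_{w\in\mathcal J}B_wC$.}

\subsubsection{$\imath$Canonical bases}\label{sec:icb}
The algebra $\Ui$ has a bar involution, which inverts $q$ and the $K_h$ and
fixes the $B_i$ and $E_j$. The next two statements are
\cite[Theorems~6.12 and 5.1]{BW21}; see also \cite{BW18}.

\smallskip
{\it (a) A based $\U$-module $(M,\B)$ has an antilinear involution
$\psi_\imath$ that is compatible with the bar involution of $\Ui$ and
commutes with morphisms of based modules. For each $b\in\B$ there is a unique
$\psi_\imath$-fixed element
$b^\imath\in b+\sum_{b'\in\B}q^{-1}\Z[q^{-1}]\,b'$. The $b'$ that occur satisfy
$\wt b'>\wt b$ and $\overline{\wt b'}=\overline{\wt b}$.}

\smallskip
{\it (b) For $i\in I$, $n\ge1$ and $\zeta\in X_\imath$, there is an element
$B_{i,\zeta}^{(n)}\in\Ui$ such that, whenever $\overline\mu=\zeta$,
\[
B_{i,\zeta}^{(n)}1_\mu\in F_i^{(n)}1_\mu+\sum_{a<n}F_i^{(a)}\,{}_\A\U^+1_\mu .
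\]}

The $b^\imath$ form the $\imath$canonical basis. It is a basis of both
${}_\A M$ and $L$. We write $\tilde b^\imath$ for the dual basis of $M^*$.

\subsubsection{Symmetric subgroups}\label{sec:sym}
Let $H\subset G_\Z$ be the maximal torus, $N$ the positive unipotent
subgroup, and $N_\bullet\subset N$ the subgroup belonging to $\Phi_\bullet$.
Let $x_i,y_i$ be the Chevalley generators obtained from $E_i,F_i$ at $q=1$.
The $\imath$root datum gives an involution $\theta$ of $G_\Z$ with the
following properties.

\smallskip
{\it (a) The involution $\theta$ preserves $H$, induces $-w_\bullet\tau$ on
$X$, and is trivial on the root subgroups of $\Phi_\bullet$. For
$i\in I_\circ$, the element $B_i$ specializes to $y_i+\theta y_i$.}
\smallskip

It is the composite of the Chevalley involution, the diagram automorphism
$\tau$, conjugation by the specialization of $T$, and conjugation by an
element of the adjoint torus on which the simple roots take values $\pm1$.
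The sign in \eqref{eq:par} gives $\theta^2=1$. Up to isomorphism, every
symmetric pair over $k$ arises in this way; see \cite{Sp87} and
\cite[\S3]{So25}.

The fixed point scheme $K$ of $\theta$ over $\Z[\frac12]$ is smooth, as is the
fixed point scheme of any involution of a smooth affine scheme over
$\Z[\frac12]$ \cite[Proposition~3.4]{Ed92}. Its fibre over $k$ is $K_k$, with
Lie algebra $\mathfrak g_k^\theta$.

\section{Invariant forms and coinvariants}

A linear form $f$ on a $\U$-module $M$ is \emph{invariant} if
$fu=\varepsilon(u)f$ for all $u\in\Ui$, that is, if $f(\Uip M)=0$. Put
\[
\Lambda=\{\mu\in X:\ \theta\mu=-\mu,\text{ and }
\langle\alpha_i^\vee,\mu\rangle\text{ is even for every split }i\}.
\]
This is a subgroup of $X$ containing $(1-\theta)X$.

\subsection{The maximum principle}

\begin{prop}\label{prop:max}
Let $f\ne0$ be an invariant form on a based module $(M,\B)$. Then $f_\mu=0$
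for $\mu\notin\Lambda$, and $|f(b)|<\|f\|$ for all $b\in\B\setminus\B^{hi}$.
\end{prop}

\begin{proof}
Rescale $f$ so that $\|f\|=1$. Invariance under $K_{h+\theta h}$, for
$h\in Y$, shows that $f_\mu=0$ unless $\theta\mu=-\mu$. A weight $\mu$ with
$\theta\mu=-\mu$ is orthogonal to the $\alpha_j^\vee$ with $j\in I_\bullet$,
so it is fixed by $w_\bullet$ and by $\tau$.

By \S\ref{sec:based}, the inequality will follow once we show that
$|f(u_n)|<1$ for every $i$, every $i$-string and every $n\ge1$. For
$i\in I_\bullet$ this holds because $fF_i=0$.

Suppose that $i$ is split. By \eqref{eq:string}, the equation $f(B_iu_n)=0$
reads
\begin{equation}\label{eq:split}
[n+1]_i\,f(u_{n+1})=\pm\, q_i^{2n-r-1}[r-n+1]_i\,f(u_{n-1}).
\end{equation}
Hence $f(u_1)=0$, and $|f(u_{n+1})|=t_i^{-1}|f(u_{n-1})|$ for $1\le n\le r$.
This gives the required inequality. Since $u_{r+1}=0$, it also shows that $f$
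vanishes on the whole string when $r$ is odd. Thus $f_\mu=0$ for
$\mu\notin\Lambda$.

Now let $i\in I_\circ$ be non-split, and put $c_i=|\varsigma_{\tau i}|^{-1}$.
Let $\theta\mu=-\mu$, and set $\nu=\mu+\alpha_i+w_\bullet\alpha_{\tau i}$.
Then $\theta\nu=-\nu$ and $\nu>\mu$. Put
$a=\langle\alpha_i^\vee,\nu\rangle=\langle\alpha_{\tau i}^\vee,\nu\rangle$.

\smallskip
{\it (a) We have $\|f_\mu F_i\|=c_i\,t_i^{-a}\,\|f_\nu E_{\tau i}\|$.}
\smallskip

Decompose $M$ as in \S\ref{sec:based}(b), with $J=I_\bullet$. Each summand is
stable under $T$. The form $f_\nu$ is killed by $E_j$ and $F_j$ for
$j\in I_\bullet$, so it vanishes on the summands of dimension greater than
one. On the other summands $T=1$. Hence $f_\nu T=f_\nu$, and the equation
$fB_i=0$ on $M_{\mu+\alpha_i}$ becomes
\begin{equation}\label{eq:Bi}
f_\mu F_i=-\varsigma_i\,q_i^{-\langle\alpha_i^\vee,\,\mu+\alpha_i\rangle}\,
gT^{-1},\qquad g=f_\nu E_{\tau i}.
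\end{equation}
For $j\in I_\bullet$ we have $gF_j=0$, since $F_j$ commutes with
$E_{\tau i}$. So on each summand $g$ is supported on the highest weight line,
and $gT^{-1}$ on the lowest weight line. Let $\eta$ and $\xi$ be the highest
and lowest canonical basis vectors of a summand with $g(\eta)\neq0$. Then
$\wt\xi=w_\bullet(\nu-\alpha_{\tau i})=\mu+\alpha_i$.

The inverse of $T''_{j,1}$ sends the last vector $u_r$ of a $j$-string to
$(-q_j)^{-r}u_0$ \cite[5.2.2--5.2.3]{Lu94}. Applying this along a reduced word
for $w_\bullet$ gives
\[
T^{-1}\xi=\pm\prod_{\gamma\in\Phi_\bullet^+}
q_\gamma^{\langle\gamma^\vee,\,\mu+\alpha_i\rangle}\,\eta
=\pm\, q_i^{\langle\alpha_i^\vee,2\rho_\bullet\rangle}\,\eta ,
\]
where $q_\gamma=q_j$ for $\gamma$ conjugate to $\alpha_j$. Therefore
$\|gT^{-1}\|=t_i^{\langle\alpha_i^\vee,2\rho_\bullet\rangle}\|g\|$. By
\eqref{eq:par} we also have
$|\varsigma_i|=c_i\,t_i^{-\langle\alpha_i^\vee,\,2\rho_\bullet+w_\bullet\alpha_{\tau i}\rangle}$.
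Substituting both in \eqref{eq:Bi} proves (a).

\smallskip
{\it (b) We have
$t_i^{-a}\|f_\nu E_{\tau i}\|\le\max(t_i^{-1},\|f_\nu F_{\tau i}\|)$.}
\smallskip

Consider a $\tau i$-string in which $u_n$ has weight $\nu$ and $n<r$. Then
$r-n=a+n$, so
\[
t_i^{-a}\,|f(E_{\tau i}u_{n+1})|=t_i^{\,n-1}\,|f(u_n)| .
\]
For $n=0$ the right side is at most $t_i^{-1}$. For $n\ge1$ it equals
$|f(F_{\tau i}u_{n-1})|$. This proves (b).

\smallskip
{\it (c) For all $\mu\in X$ and all non-split $i\in I_\circ$, we have
$\|f_\mu F_i\|\le t_i^{-1}\max(1,c_i)$.}
\smallskip

This is trivial when $f_\mu=0$. For the finitely many remaining $\mu$ we use
descending induction. By (a), (b) and the inequality $c_ic_{\tau i}\le1$ of
\S\ref{sec:iqg}(a),
\[
\|f_\mu F_i\|\le c_i\max(t_i^{-1},\|f_\nu F_{\tau i}\|)
\le t_i^{-1}\max(c_i,\,c_ic_{\tau i})\le t_i^{-1}\max(c_i,1).
\]

Finally, $c_i<t_i$ by \S\ref{sec:iqg}(a), so (c) gives $\|fF_i\|<1$. On an
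$i$-string we obtain $|f(u_n)|\le|f(F_iu_{n-1})|<1$ for $n\ge1$.
\end{proof}

\subsection{Spherical modules}

\begin{lem}\label{lem:exist}
For $\lambda\in\Lambda\cap X^+$, there is an invariant form on $V(\lambda)$
that takes the value $1$ on the highest weight vector.
\end{lem}

\begin{proof}
In any highest weight module with generator $v$, the vector $B_wv$ equals
$F_wv$ plus terms of higher weight. Hence the module equals $\Ui v$. In the
Verma module of highest weight $\lambda$, the $B_wv$ with $w\in\mathcal J$ form
a basis, and $C$ acts on $v$ through $\varepsilon$. By \S\ref{sec:iqg}(b),
the rule $f(uv)=\varepsilon(u)$, for $u\in\Ui$, therefore defines an
invariant form on the Verma module.

The kernel of the projection onto $V(\lambda)$ is
$\sum_i\U v_i=\sum_i\Ui v_i$, where $v_i$ is the singular vector
$F_i^{(r+1)}v$ with $r=\langle\alpha_i^\vee,\lambda\rangle$. So it suffices to
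show that $f(v_i)=0$. If $i$ is not split, then $\theta$ does not negate the
weight of $v_i$, and this follows from invariance under the $K_h$. If $i$ is
split, then $r+1$ is odd. The recursion \eqref{eq:split} holds for
$u_n=F_i^{(n)}v$, and it gives $f(u_n)=0$ for all odd $n$.
\end{proof}

\subsection{Bases for coinvariants}

For a based module $(M,\B)$, define
\[
\B_\Lambda=\{b\in\B^{hi}:\wt b\in\Lambda\},\qquad
\B_*=\{b\in\B^{hi}:\wt b\in X_\imath^+\},\qquad
M_+=\Uip M+\sum_{\overline\mu\ne0}M_\mu .
\]
The quotient $M/M_+$ is the space of coinvariants in the category of
$X_\imath$-graded $\Ui$-modules, which is the category used in \cite{BS24}. It
can be smaller than $M/\Uip M$, because the $K_h$ do not detect torsion in
$X_\imath$. We treat both spaces.

\begin{thm}\label{thm:coinv}
The space $\Uip M$ has basis $\{b^\imath:b\notin\B_\Lambda\}$, and $M_+$ has
basis $\{b^\imath:b\notin\B_*\}$. Hence both are based $\Ui$-submodules, and
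the quotients by them are based.
\end{thm}

\begin{proof}
The second assertion follows from the first, because each $b^\imath$ is
homogeneous for the $X_\imath$-grading. The first amounts to saying that the
$\tilde b^\imath$ with $b\in\B_\Lambda$ form a basis of the space of invariant
forms.

Since $b^\imath\equiv b$ modulo $q^{-1}L$, Proposition~\ref{prop:max} gives
$|f(b^\imath)|<\|f\|$ for every invariant $f\ne0$ and every
$b\notin\B_\Lambda$. So the map
\[
f\longmapsto\big(f(b^\imath)\big)_{b\in\B_\Lambda}
\]
is injective on invariant forms, and it preserves norms. By complete
reducibility and Lemma~\ref{lem:exist}, the space of invariant forms has
dimension at least $\#\B_\Lambda$. The map is therefore bijective.

Fix $b_0\in\B_\Lambda$, and let $f$ be the invariant form with
$f(b^\imath)=\delta_{b,b_0}$ for $b\in\B_\Lambda$. We must show that
$f=\tilde b_0^\imath$. As $\|f\|=1$, we already know the following.

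\smallskip
{\it (a) We have $|f(b^\imath)|<1$ for all $b\ne b_0$.}

\smallskip
{\it (b) Each $f(b^\imath)$ is fixed by $q\mapsto q^{-1}$.}
\smallskip

Indeed, $\psi_\imath$ preserves $\Uip M$. Composing $f\psi_\imath$ with
$q\mapsto q^{-1}$ thus gives an invariant form, which equals $f$ by
injectivity.

\smallskip
{\it (c) We have $f({}_\A M)\subset\A$.}
\smallskip

Let $\zeta=\overline{\wt b_0}$, and let $p$ be the projection of $M$ onto its
component of degree $\zeta$. Since $\Uip M$ is graded, $fp$ is invariant, so
$fp=f$ by injectivity. In particular $f(b^\imath)=\delta_{b,b_0}$ for all
$b\in\B^{hi}$. The operator $B_{i,\zeta}^{(n)}p$ preserves ${}_\A M$, and its
transpose has eigenvector $f$ with eigenvalue
$\varepsilon(B_{i,\zeta}^{(n)})$. As $\A$ is integrally closed, this
eigenvalue lies in $\A$.

We prove $f({}_\A M_\mu)\subset\A$ by descending induction on $\mu$. By
\S\ref{sec:based}(a), the lattice ${}_\A M_\mu$ is spanned by elements
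$b\in\B^{hi}$ and elements $F_i^{(n)}m$ with $n\ge1$ and
$m\in{}_\A M_{\mu+n\alpha_i}$. By \S\ref{sec:icb}, modulo integral vectors of
higher weight we may replace these by $b^\imath$ and $B_{i,\zeta'}^{(n)}m$,
where $\zeta'=\overline{\mu+n\alpha_i}$. We have $f(b^\imath)\in\{0,1\}$ and
\[
f(B_{i,\zeta'}^{(n)}m)=\varepsilon(B_{i,\zeta'}^{(n)})\,f(m).
\]
The last expression vanishes if $\zeta'\neq\zeta$, and lies in $\A$ by
induction if $\zeta'=\zeta$. This proves (c).

For $b\ne b_0$, statements (a), (b) and (c) say that $f(b^\imath)$ is a
bar-invariant element of $q^{-1}\Z[q^{-1}]$. It is therefore zero.
\end{proof}

\begin{rem}\label{rem:sharp}
For $M=V(\lambda)$ with $\lambda\in X_\imath^+$, the theorem says that the form
$f$ of Lemma~\ref{lem:exist} is a based morphism $V(\lambda)\to V(0)$. This is
Watanabe's theorem, in the form used in \cite{BS24}.

Condition \eqref{eq:hyp} is necessary for that statement. It was not used in
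Lemma~\ref{lem:exist}, nor in claim (a) in the proof of
Proposition~\ref{prop:max}. Let $i\in I_\circ$ with $\tau i\neq i$, and choose
$\lambda\in X_\imath^+$ with $\langle\alpha_i^\vee,\lambda\rangle>0$. That
claim, with $\nu=\lambda$, gives $\|f_\mu F_i\|=|q_i\varsigma_{\tau i}|^{-1}$.
The weight space of weight $\mu+\alpha_i=\lambda-w_\bullet\alpha_{\tau i}$ is
killed by $E_i$, so $\|f_\mu F_i\|\le\|f_\mu\|$. If $f$ is based, then
$\|f_\mu\|<1$, and hence $|q_i\varsigma_{\tau i}|>1$.
\end{rem}

\section{Coordinate rings of symmetric spaces}

\subsection{The quantized ring and its canonical basis}

Let $\bO(\KG)$ be the space of $f\in\bO$ that vanish on $\Uip\dot\U$ and on
$1_\mu\dot\U$ for all $\mu$ with $\overline\mu\ne0$. The second condition
expresses invariance under the idempotents of the modified $\imath$quantum
group; it is needed already for the inversion of $\mathbb G_m$. Put
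${}_\A\bO(\KG)=\bO(\KG)\cap{}_\A\bO$.

For $\pi\subset\pi'$, the projection $M_{\pi'}\to M_\pi$ is a morphism of
based modules. By \S\ref{sec:icb}(a), it sends $b^\imath$ to $b^\imath$ if $b$
has nonzero image, and to $0$ otherwise. Hence the dual $\imath$canonical
bases of the $\bO_\pi$ are nested, and their union is an $\A$-basis of
${}_\A\bO$. Let $\B(\KG)$ be the set of elements of this basis that lie in
$\bO(\KG)$.

\begin{thm}\label{thm:basis}
The set $\B(\KG)$ is a basis of $\bO(\KG)$ and of ${}_\A\bO(\KG)$. Its part in
$\bO_\pi$ consists of the $\tilde b^\imath$ with $b\in\B_*$, for the based
module $M_\pi$. Moreover, ${}_\A\bO(\KG)$ is a subalgebra and a direct
$\A$-summand of ${}_\A\bO$, and the coproduct maps it into
${}_\A\bO(\KG)\otimes{}_\A\bO$.
\end{thm}

\begin{proof}
The space $\bO(\KG)\cap\bO_\pi$ is the annihilator of $(M_\pi)_+$. The
statements about bases and direct summands thus follow from
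Theorem~\ref{thm:coinv}.

Let $f,f'\in\bO(\KG)$, $u\in\Ui$ and $x\in\dot\U$. Since
$\Delta(u)\in\Ui\otimes\U$, we have
\[
(ff')(ux)=\sum f(u_{(1)}x_{(1)})f'(u_{(2)}x_{(2)})
=\sum f(x_{(1)})f'(ux_{(2)})=\varepsilon(u)\,(ff')(x).
\]
The condition on weights is also preserved by products, and the unit
satisfies both conditions. So $\bO(\KG)$ is a subalgebra. It is the
annihilator of a right ideal of $\dot\U$, so the coproduct maps it into
$\bO(\KG)\otimes\bO$. Both facts pass to the $\A$-form, since this is spanned
by part of a basis of ${}_\A\bO$.
\end{proof}

It follows that ${}_\Z\bO(\KG)$ is a subring of the commutative ring
${}_\Z\bO$, that $G_\Z$ acts on its spectrum from the right, and that
${}_k\bO(\KG)$ embeds in $k[G_k]$.

\subsection{Specialization}

Let $\mathfrak h,\mathfrak n_\bullet,\mathfrak b$ be the Lie algebras of
$H,N_\bullet,HN$. We first recall two classical facts, with their proofs.

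\smallskip
{\it (a) The set $K_k^\circ H_kN_k$ is open in $G_k$, and
$K_k=K_k^\circ H_k^\theta$.}
\smallskip

The involution $\theta$ sends every negative root outside $\Phi_\bullet$ to a
positive root, and fixes the root spaces of $\Phi_\bullet$ pointwise. Hence
$\mathfrak g_k^\theta+\mathfrak b_k=\mathfrak g_k$, which gives openness. Any
translate of this open set by an element of $K_k$ meets it, so
$K_k=K_k^\circ(K_k\cap H_kN_k)$. Finally,
$K_k\cap H_kN_k\subset H_kN_k\cap\theta(H_kN_k)=H_kN_{\bullet,k}$, and
$N_{\bullet,k}\subset K_k^\circ$.

\smallskip
{\it (b) The Lie algebra $\mathfrak g_{\mathbb C}^\theta$ is generated by
$\mathfrak h^\theta_{\mathbb C}$ and the specializations of the $E_j$
$(j\in I_\bullet)$ and $B_i$ $(i\in I)$.}
\smallskip

These elements generate a subalgebra
$\mathfrak k\subset\mathfrak g_{\mathbb C}^\theta$. An iterated bracket of the
specialized $B_i$ equals the same bracket of the $y_i$ plus terms of higher
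weight. Hence $\mathfrak k+\mathfrak b_{\mathbb C}=\mathfrak g_{\mathbb C}$.
Since $\mathfrak k$ contains
$\mathfrak g_{\mathbb C}^\theta\cap\mathfrak b_{\mathbb C}
=\mathfrak h_{\mathbb C}^\theta+\mathfrak n_{\bullet,\mathbb C}$, we get
$\mathfrak k=\mathfrak g_{\mathbb C}^\theta$.

Note also that $H_k^\theta=\operatorname{Hom}(X_\imath,k^\times)$, and that
the torsion of $X_\imath$ is killed by $2$. So a weight $\mu$ is trivial on
$H_k^\theta$ exactly when $\overline\mu=0$.

\begin{prop}\label{prop:inv}
For every based module $(M,\B)$, the specializations of the $\tilde b^\imath$
with $b\in\B_*$ form a basis of the space of $K_k$-invariant linear forms on
${}_kM$.
\end{prop}

\begin{proof}
Let $b\in\B_*$, and let $\ell$ be the specialization of $\tilde b^\imath$ to
${}_\Z M$. By Theorem~\ref{thm:coinv}, it is killed by the specializations of
the $E_j$ and $B_i$, and it is supported on weights trivial on
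$H_{\mathbb C}^\theta$. By (a) and (b), it is $K_{\mathbb C}$-invariant. For
$m\in{}_\Z M$, the regular function $g\mapsto\ell(gm)-\ell(m)$ on $K$ thus
vanishes on the generic fibre. It is zero because $K$ is smooth over
$\Z[\frac12]$. Hence $\ell$ is $K_k$-invariant. These forms are linearly
independent over $k$, since they belong to a basis of the dual of ${}_\Z M$.

To bound the dimension from above, let $\ell$ be a $K_k$-invariant form on a
Weyl module ${}_kV(\lambda)$ with highest weight vector $v$. If $\ell(v)=0$,
then $g\mapsto\ell(gv)$ vanishes on the dense set $K_kH_kN_k$, and so
$\ell=0$. If $\overline\lambda\ne0$, then invariance under $H_k^\theta$ forces
$\ell(v)=0$. The space of such forms therefore has dimension at most $1$, and
it is zero unless $\lambda\in X_\imath^+$. By the filtration of
\S\ref{sec:based}(a), the $K_k$-invariant forms on ${}_kM$ span a space of
dimension at most $\#\B_*$.
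\end{proof}

\begin{thm}\label{thm:spec}
Inside $k[G_k]$ we have ${}_k\bO(\KG)=k[K_k\backslash G_k]$, and $\B(\KG)$
specializes to a basis of this ring.
\end{thm}

\begin{proof}
The ring $k[K_k\backslash G_k]$ consists of the functions on $G_k$ that are
invariant under left translation by $K_k$. Its intersection with
${}_k\bO_\pi$ is the space of $K_k$-invariant forms on ${}_kM_\pi$. By
Proposition~\ref{prop:inv} and Theorem~\ref{thm:basis}, the specialization of
$\B(\KG)\cap\bO_\pi$ is a basis of this intersection. Now take the union over
$\pi$.
\end{proof}

\subsection{Filtrations}

Put $k[K_k\backslash G_k]_\pi=k[K_k\backslash G_k]\cap{}_k\bO_\pi$. This is a
$G_k$-submodule for right translation.

\begin{thm}\label{thm:fil}
Let $\lambda$ be maximal in $\pi$, and let $\pi'=\pi\setminus\{\lambda\}$.
Then
\[
k[K_k\backslash G_k]_\pi\big/k[K_k\backslash G_k]_{\pi'}\cong
\begin{cases}
{}_kV(-w_0\lambda)^*,&\text{if }\lambda\in X_\imath^+;\\
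0,&\text{otherwise}.
\end{cases}
\]
Consequently $k[K_k\backslash G_k]$ has a good filtration.
\end{thm}

\begin{proof}
By \eqref{eq:PW}, the left side embeds as a $G_k$-module in
$({}_kV(\lambda)^*)^{K_k}\otimes{}_kV(-w_0\lambda)^*$. By
Proposition~\ref{prop:inv} for $V(\lambda)$, the first factor has dimension
$1$ if $\lambda\in X_\imath^+$ and is zero otherwise. The same proposition for
$M_\pi$ gives
\[
\dim k[K_k\backslash G_k]_\pi=\sum_{\mu\in\pi\cap X_\imath^+}\dim V(\mu),
\]
and likewise for $\pi'$. The embedding is thus between spaces of equal
dimension, so it is an isomorphism.

Taking $\pi=\{\mu\in X^+:\mu\le\lambda\}$ gives the quotients in
Theorem~\ref{thm:2}. To obtain a good filtration, enumerate $X^+$ compatibly
with $\le$ and let $\pi$ run through the initial segments.
\end{proof}

\begin{thebibliography}{Wa23b}

\bibitem[BS22]{BS22} H.~Bao and J.~Song, \emph{Symmetric subgroup schemes,
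Frobenius splittings, and quantum symmetric pairs}, arXiv:2212.13426.

\bibitem[BS24]{BS24} H.~Bao and J.~Song, \emph{Coordinate rings on symmetric
spaces}, arXiv:2402.08258.

\bibitem[BS25]{BS25} H.~Bao and J.~Song, \emph{Dual canonical bases and
embeddings of symmetric spaces}, arXiv:2505.01173.

\bibitem[BW18]{BW18} H.~Bao and W.~Wang, \emph{Canonical bases arising from
quantum symmetric pairs}, Invent. Math. \textbf{213} (2018), 1099--1177.

\bibitem[BW21]{BW21} H.~Bao and W.~Wang, \emph{Canonical bases arising from
quantum symmetric pairs of Kac--Moody type}, Compos. Math. \textbf{157}
(2021), 1507--1537.

\bibitem[Ed92]{Ed92} B.~Edixhoven, \emph{N\'eron models and tame
ramification}, Compos. Math. \textbf{81} (1992), 291--306.

\bibitem[Ka91]{Ka91} M.~Kashiwara, \emph{On crystal bases of the $q$-analogue
of universal enveloping algebras}, Duke Math. J. \textbf{63} (1991), 465--516.

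\bibitem[Ka94]{Ka94} M.~Kashiwara, \emph{Crystal bases of modified quantized
enveloping algebra}, Duke Math. J. \textbf{73} (1994), 383--413.

\bibitem[Ko14]{Ko14} S.~Kolb, \emph{Quantum symmetric Kac--Moody pairs}, Adv.
Math. \textbf{267} (2014), 395--469.

\bibitem[Le02]{Le02} G.~Letzter, \emph{Coideal subalgebras and quantum
symmetric pairs}, in: New directions in Hopf algebras, MSRI Publ. \textbf{43},
Cambridge Univ. Press, 2002.

\bibitem[Lu94]{Lu94} G.~Lusztig, \emph{Introduction to quantum groups},
Birkh\"auser, 1994 edition.

\bibitem[Lu09]{Lu09} G.~Lusztig, \emph{Study of a $\mathbf Z$-form of the
coordinate ring of a reductive group}, J. Amer. Math. Soc. \textbf{22} (2009),
739--769.

\bibitem[Me25]{Me25} S.~Meereboer, \emph{Based morphisms for characters of
quantum symmetric pairs}, arXiv:2510.17655.

\bibitem[So25]{So25} J.~Song, \emph{Symmetric subgroup schemes},
arXiv:2512.01398.

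\bibitem[SZ26]{SZ26} J.~Song and W.~Zhang, \emph{Quantum symmetric spaces at
roots of 1}, arXiv:2610.25624.

\bibitem[Sp87]{Sp87} T.~A.~Springer, \emph{The classification of involutions
of simple algebraic groups}, J. Fac. Sci. Univ. Tokyo Sect. IA Math.
\textbf{34} (1987), 655--670.

\bibitem[vdK01]{vdK01} W.~van der Kallen, \emph{Steinberg modules and Donkin
pairs}, Transform. Groups \textbf{6} (2001), 87--98.

\bibitem[Vu74]{Vu74} T.~Vust, \emph{Op\'eration de groupes r\'eductifs dans un
type de c\^ones presque homog\`enes}, Bull. Soc. Math. France \textbf{102}
(1974), 317--333.

\bibitem[Wa23a]{Wa23a} H.~Watanabe, \emph{Stability of $\imath$canonical bases
of irreducible finite type of real rank one}, Represent. Theory \textbf{27}
(2023), 1--29.

\bibitem[Wa23b]{Wa23b} H.~Watanabe, \emph{Stability of $\imath$canonical bases
of locally finite type}, arXiv:2306.12199.

\end{thebibliography}

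\end{document}
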